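\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[]{On the Riesz Basis Property of the Root Functions of Periodic and
Antiperiodic Sturm--Liouville Problems with Arbitrary Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the operator
\[
Ly=-y''+q(x)y,\qquad x\in[0,1],
\]
with a complex potential and periodic or antiperiodic boundary conditions.
From the Fourier coefficients of $q$ alone we build, by an explicit recursion,
series $\sigma_n=\sigma_{n,1}+\sigma_{n,2}+\cdots$ whose terms are homogeneous
polynomials in $q$. The principal result reads as follows.
\textsl{Let $q$ be any summable function, or any periodic distribution of the
class $W_2^{-1}$. Then $L_2[0,1]$ has a Riesz basis consisting of
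eigenfunctions and finitely many associated functions of $L$ if and only if
\[
\sigma_n\asymp\sigma_{-n},
\]
where $n$ is even for the periodic problem and odd for the antiperiodic one.}
The first two terms of $\sigma_n$ form the expression in a theorem of Shkalikov
and Veliev, and the hypotheses of that theorem are thus removed. For
potentials of the periodic class $W_1^s$, the sum of the first $m$ terms can
replace $\sigma_n$ if its modulus is at least $\varepsilon n^{-s-m}$. This
bound is sharp for all $s$ and $m$. Finally, no polynomials in $q$, of whatever
degrees, give a criterion that is valid for all smooth potentials along all
subsequences of indices.
\end{abstract}

\section{Introduction and preliminary results}

For $\alpha=0,1$, let $L=L_\alpha$ be the operator $Ly=-y''+q(x)y$ in
$L_2=L_2[0,1]$ with the boundary conditions
\[
y(1)=(-1)^\alpha y(0),\qquad y'(1)=(-1)^\alpha y'(0).
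\]
The potential is a complex summable function or, more generally, a
$1$-periodic distribution of the class $W_2^{-1}$. In the latter case the
domain of $L$ consists of the functions $y\in W^1_{2,\rm loc}(\mathbb R)$ with
$y(x+1)=(-1)^\alpha y(x)$ and $-y''+qy\in L_{2,\rm loc}$ (see \cite{SS}).
We put $e_j(x)=e^{2\pi ijx}$, write $[f]_j$ for the Fourier coefficients of $f$
in this system, and abbreviate $q_j=[q]_j$. All potentials, and all spaces of
potentials, are normalized by $q_0=0$. For an integer $s\ge0$, let $W^s$ be the
space of potentials $q\in W_1^s[0,1]$ with $q^{(l)}(0)=q^{(l)}(1)$ for $l<s$.
Its norm is $\|q\|_W=\sum_{l\le s}\|q^{(l)}\|_1$. By $C^\infty$ we mean the
space of smooth periodic potentials.

The large eigenvalues of $L_\alpha$ lie in pairs near the points $\pi^2n^2$,
where $n$ runs through the set $\mathbb N_\alpha$ of positive integers
congruent to $\alpha$ modulo $2$. The corresponding two-dimensional subspaces
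give a Riesz basis of subspaces \cite{Sh}, \cite{SS}, but the root functions
themselves may fail to form a basis. The aim of this paper is to decide, from
the Fourier coefficients of an arbitrary potential, when they do.

Conditions of the form $q_n\asymp q_{-n}$ were introduced by Dernek and Veliev
\cite{DV} and by Makin \cite{M}. Makin's theorem applies to $q\in W^s$ with
$|q_{\pm n}|\ge\varepsilon n^{-s-1}$. Shkalikov and Veliev
\cite[Theorem 3]{SV} gained one more power of $n$. For the periodic problem
their result is the following. \textsl{Let $q\in W^s$,
$Q(x)=\int_0^xq(t)\,dt$, $S=Q^2$, and let $Q_n,S_n$ be the Fourier coefficients
of these functions. If $|q_n-S_n+2Q_0Q_n|\ge\varepsilon n^{-s-2}$ for large
even $n$, then a normal system of root functions is a Riesz basis if and only if}
\[
q_n-S_n+2Q_0Q_n\asymp q_{-n}-S_{-n}+2Q_0Q_{-n}.
\]
Later the range of the linear condition $q_n\asymp q_{-n}$ was enlarged by
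K{\i}ra\c c \cite{Ki} and, in weighted spaces, by Djakov and Mityagin
\cite{DM4}. All these theorems assume a lower bound. Partial sums of higher
order occur in \cite[Theorem 2]{SV} and are discussed in
\cite[Section 5]{DM4}, but their terms contain the spectral parameter.

Criteria without a lower bound are known in terms of the spectrum. Gesztesy and
Tkachenko \cite{GT} compare the periodic and the Dirichlet eigenvalues for
$q\in L_2$. Djakov and Mityagin \cite{DM2} treat $q\in W_2^{-1}$. Their
criterion is that the off-diagonal entries $\beta_n^\pm$ of the
Lyapunov--Schmidt matrix, taken at the midpoint of the $n$-th pair of
eigenvalues, be comparable for those $n$ for which the two eigenvalues are
distinct. To apply it, one must either locate the eigenvalues and find which of
them are multiple, or impose further assumptions on $\beta_n^\pm$.

We construct series $\sigma_n$ in which no eigenvalue appears, and prove the
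following.
\begin{itemize}
\item The condition $\sigma_n\asymp\sigma_{-n}$ is necessary and sufficient for
every $q\in W_2^{-1}$ (Theorem~\ref{T2}).
\item For $q\in W^s$, the first $m$ terms suffice under the lower bound
$\varepsilon n^{-s-m}$ (Theorem~\ref{T3}). The cases $m=1,2$ are the theorems
of Makin and of Shkalikov and Veliev.
\item This lower bound is sharp for every $m$ and $s$, in particular in the two
known cases (Theorem~\ref{T4}).
\item Among criteria that are valid along every subsequence, no other
polynomial of degree $m$ with linear part $q_n$ does better, and no polynomials
at all work without a lower bound (Theorem~\ref{T5}).
\end{itemize}

The recursion below is a variant of the Rayleigh--Schr\"odinger scheme, and is
related to the reduction used in \cite{KM}, \cite{DM2}. The idea of nonlinear
Fourier coefficients which can be prescribed by inverting a map close to the
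identity is due to P\"oschel \cite{P}. Our coefficients differ from his by the
normalization $\int_0^1y_n^2\,dx=0$ in Lemma~\ref{L1}. Because of it, each
off-diagonal entry of the matrix of $L$ is found with a small \emph{relative}
error, even if it is zero or much smaller than the other entry.

We now fix the terminology. The symbol $\|\cdot\|$ stands for the norm in
$L_2$, and $\langle f,g\rangle=\int_0^1fg\,dx$ is the bilinear form. The
operator $L$ is symmetric with respect to this form, and hence so are its Riesz
projections. The relation $a_n\asymp b_n$, $n\in\Delta$, means that
$c|a_n|\le|b_n|\le C|a_n|$ for all large $n\in\Delta$, with some $c,C>0$.
Simultaneous zeros are allowed.

We use one known result (\cite[Section 2.4]{SS}, \cite[Theorem 1]{DM1}).
\textsl{Let $q\in W_2^{-1}$. For large $n\in\mathbb N_\alpha$, the disk
$|\lambda-\pi^2n^2|<\pi^2n$ contains exactly two eigenvalues $\lambda_n^\pm$ of
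$L_\alpha$, counted with multiplicity. The corresponding Riesz projections
$P_n$ satisfy $\|P_n-P_n^0\|\to0$, where $P_n^0$ is the orthogonal projection
onto the span of $e^{\pm\pi inx}$. The ranges $E_n$ of $P_n$, together with the
finite-dimensional range $E_*$ of the Riesz projection $P_*$ for the remaining
spectrum, form a Riesz basis of subspaces. In particular,}
\begin{equation}\label{riesz}
C^{-1}\|f\|^2\le\|P_*f\|^2+\sum\|P_nf\|^2\le C\|f\|^2 .
\end{equation}

Let $\Delta\subset\mathbb N_\alpha$ be infinite. We say that $L$ has the
\emph{basis property on $\Delta$} if, for all large $n\in\Delta$, one can choose
two eigenfunctions in $E_n$ so that the resulting system is a Riesz basis in
its closed span. For $\Delta=\mathbb N_\alpha$ this means that $L_2$ has a
Riesz basis of eigenfunctions and finitely many associated functions. If
$q\in L_1$, the latter is equivalent to a normal system in the sense of
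\cite{SV} being a Riesz basis, because such a basis contains only finitely many
Jordan chains \cite[Theorem 1]{SV}.

For an integer $n\ne0$ put
\[
G_nf=\sum_{j\ne0,n}\frac{[f]_j}{4\pi^2j(n-j)}\,e_j .
\]
Starting from $\psi_0=1$, define for $k\ge1$
\begin{equation}\label{rec}
f_k=q\psi_{k-1}-\sum_{j=1}^{k-1}[f_j]_0\,\psi_{k-j},\qquad
\psi_k=G_nf_k-\frac{e_n}2\sum_{j=1}^{k-1}[\psi_j\psi_{k-j}]_n ,
\end{equation}
and set
\begin{equation}\label{sigma}
\sigma_{n,k}=[f_k]_n,\qquad \sigma_n^{(m)}=\sum_{k=1}^m\sigma_{n,k},\qquad
\sigma_n=\sum_{k=1}^\infty\sigma_{n,k}.
\end{equation}
Thus $\sigma_{n,k}$ is a homogeneous polynomial of degree $k$ in $q$. Since
$q_0=0$ and $Q_j=q_j/(2\pi ij)$ for $j\neq0$, the first terms are
\begin{equation}\label{first}
\begin{gathered}
\sigma_{n,1}=q_n,\qquad
\sigma_{n,2}=\frac1{4\pi^2}\sum_{j\ne0,n}\frac{q_jq_{n-j}}{j(n-j)}
=-S_n+2Q_0Q_n,\\
\sigma_{n,3}=\frac1{16\pi^4}\sum_{j,l\ne0,n}
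\frac{q_j\,q_{l-j}\,q_{n-l}}{j(n-j)\,l(n-l)} .
\end{gathered}
\end{equation}

To estimate the terms we use the following norms on the periodic spaces $W_2^1$
and $W_2^{-1}$ (here with arbitrary mean):
\[
\|\psi\|_{n,+}=\|\psi\|_\infty+\frac{\|\psi'\|}{|n|},\qquad
\|f\|_{n,-}=\inf\Bigl\{\frac{\|g\|_1}{|n|}+\|h\|:\ f=g+h'\Bigr\}.
\]
Clearly $\|q\|_{n,-}\le\|q\|_1/|n|$. Approximating $h$ by trigonometric
polynomials, we see that $\|q\|_{n,-}\to0$ as $|n|\to\infty$ for every
$q\in W_2^{-1}$.

\begin{lemma}\label{L1}
There is an absolute constant $C_0$ such that, with $\rho=C_0\|q\|_{n,-}$,
\begin{equation}\label{est}
\|\psi_k\|_{n,+}\le\rho^k,\qquad
|[f_k]_0|+|\sigma_{n,k}|\le|n|\rho^k,\qquad k\ge1.
\end{equation}
If $\rho<1$, put $y_n=e^{-\pi inx}\sum_{k\ge0}\psi_k$ and
$\mu_n=\pi^2n^2+\sum_{k\ge1}[f_k]_0$. Then $y_n$ belongs to the domain of
$L_\alpha$, where $\alpha\equiv n\pmod 2$, and
\begin{equation}\label{quasi}
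(L-\mu_n)y_n=\sigma_ne^{\pi inx},\qquad\langle y_n,y_n\rangle=0,\qquad
\langle y_n,e^{\pi inx}\rangle=1 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$ in the norms. The norm $\|\cdot\|_+$ is
submultiplicative and $\|e_n\|_+\le8$. The definitions and the identity
$h'\psi=(h\psi)'-h\psi'$ give
\[
\|f\psi\|_-\le\|f\|_-\|\psi\|_+,\qquad \|\psi\|_-\le\|\psi\|_+/|n|,
\]
\[
|[f]_0|\le|n|\,\|f\|_-,\qquad |[f]_n|\le2\pi|n|\,\|f\|_- .
\]
The operator $G_n$ is the convolution with a kernel $K$. Since
$\frac1{j(n-j)}=\frac1n\bigl(\frac1j+\frac1{n-j}\bigr)$ and the function
$\sum_{j\ne0}e_j/j$ is bounded by $\pi$, we have $\|K\|_\infty\le1/|n|$. By
Parseval's identity $\|K'\|\le1/2$. Also $\|(G_nh')'\|\le2|n|\,\|h\|$, because
$|j/(n-j)|\le2|n|$. Hence $\|G_nf\|_+\le3\|f\|_-$.

For $j\ge1$ we have $[\psi_j]_0=0$, and so $[f_j]_0=[q\psi_{j-1}]_0$. With
$a_k=\|\psi_k\|_+$, formulas \eqref{rec} now yield
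\begin{equation}\label{major}
\|f_k\|_-\le\|q\|_-\sum_{i+l=k-1}a_ia_l,\qquad
a_k\le3\|f_k\|_-+4\sum_{j=1}^{k-1}a_ja_{k-j}.
\end{equation}
By induction, $a_k$ and $3\|f_k\|_-$ do not exceed $b_k\|q\|_-^k$, where
$b(t)=\sum_{k\ge1}b_kt^k$ solves $b=3t(1+b)^2+4b^2$. This solution is analytic
near $t=0$ by the implicit function theorem, so $b_k\le C^k$. This proves
\eqref{est}.

Let $\rho<1$, $\psi=\sum\psi_k$, $f=\sum f_k$ and $z=[f]_0$. Summing
\eqref{rec}, we find that $f=q\psi-z(\psi-1)$ and that $\psi-G_nf$ is a linear
combination of $1$ and $e_n$. Therefore
\[
\psi''-2\pi in\psi'=f-z-\sigma_ne_n=(q-z)\psi-\sigma_ne_n ,
\]
which is the first equation in \eqref{quasi}. The second formula in \eqref{rec}
gives $\sum_{j=0}^k[\psi_j\psi_{k-j}]_n=0$. Hence
$\langle y_n,y_n\rangle=[\psi^2]_n=0$. Finally,
$\langle y_n,e^{\pi inx}\rangle=[\psi]_0=1$.
\end{proof}

In particular, for every $q\in W_2^{-1}$ the series $\sigma_n$ converges for
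large $|n|$, and
\begin{equation}\label{small}
\|y_n-e^{-\pi inx}\|_\infty=o(1),\qquad \mu_n-\pi^2n^2=o(n),\qquad
\sigma_n=o(n).
\end{equation}
The next statement links these series with the root functions.

\begin{theorem}\label{T1}
Let $q\in W_2^{-1}$. For large $n\in\mathbb N_\alpha$ the space $E_n$ has a
basis $h_n^\pm$ such that $\|h_n^\pm-e^{\pm\pi inx}\|\to0$,
$\langle h_n^\pm,h_n^\pm\rangle=0$, $\langle h_n^+,h_n^-\rangle=1$, and
\begin{equation}\label{normal}
Lh_n^\mp=\tau_nh_n^\mp+b_n^\pm h_n^\pm,\qquad
b_n^\pm=(1+o(1))\,\sigma_{\pm n},
\end{equation}
with some numbers $\tau_n$. In particular, $b_n^\pm=0$ exactly when
$\sigma_{\pm n}=0$.
\end{theorem}

\begin{proof}
\textsl{Step 1.} The functions $g^\pm=P_ne^{\pm\pi inx}=e^{\pm\pi inx}+o(1)$
satisfy $\langle g^\pm,g^\pm\rangle=o(1)$ and $\langle g^+,g^-\rangle=1+o(1)$.
Solving a quadratic equation, we find $t^\pm=o(1)$ for which
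$g^\pm+t^\pm g^\mp$ have zero bilinear squares. After multiplication by
$1+o(1)$ these functions give the basis $h^\pm=h_n^\pm$. The diagonal entries
of $L$ in this basis are $\langle Lh^-,h^+\rangle$ and
$\langle Lh^+,h^-\rangle$, so they are equal. It remains to find $b_n^\pm$.

\textsl{Step 2.} By \eqref{quasi} and \eqref{small}, the functions
$P_ny_{\pm n}=e^{\mp\pi inx}+o(1)$ form an almost orthonormal basis of $E_n$,
and $L-\pi^2n^2$ maps them to functions of norm $o(n)$. Thus
\begin{equation}\label{block}
\|(L-\pi^2n^2)|_{E_n}\|=o(n).
\end{equation}
For $k\in\mathbb N_\alpha$, $k\ne n$, we have $|k^2-n^2|\ge2(k+n)$. Hence, for
large $n$, the inequality $\|(L-\mu_n)g\|\ge n\|g\|$ holds on $E_*$ and on every
$E_k$ with $k\ne n$. Put $w=y_n-P_ny_n$. From \eqref{riesz} and \eqref{quasi}
we get $\|w\|\le C|\sigma_n|/n$.

\textsl{Step 3.} Write $P_ny_n=c^-h^-+c^+h^+$ and
$P_ne^{\pi inx}=d^-h^-+d^+h^+$. Here $c^-\to1$ and $d^+\to1$. Since $P_n$ is
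symmetric,
\[
0=\langle y_n,y_n\rangle=2c^-c^++\langle w,w\rangle ,
\]
and so $c^+=O(|\sigma_n|^2/n^2)$. Apply $P_n$ to the first equation in
\eqref{quasi} and compare the coefficients of $h^+$:
\[
b_n^+c^-+(\tau_n-\mu_n)c^+=\sigma_nd^+ .
\]
By \eqref{small} and \eqref{block}, both $\tau_n-\mu_n$ and $\sigma_n$ are
$o(n)$. The second term on the left is therefore $o(1)\sigma_n$, and
$b_n^+=(1+o(1))\sigma_n$. The same argument with $y_{-n}$ gives $b_n^-$.
\end{proof}

\section{Main results}

We begin with five lemmas. The first estimates the remainder of the series
\eqref{sigma}, and the others provide the counterexamples. We write
$\sigma_{n,k}(q^1,\dots,q^k)$ for the symmetric $k$-linear form of the
polynomial $\sigma_{n,k}(q)$. The recursion \eqref{rec} commutes with
translations, so $\sigma_{n,k}(q(\cdot+t))=e_n(t)\sigma_{n,k}(q)$. Consequently,
\begin{equation}\label{rule}
\sigma_{n,k}(e_{j_1},\dots,e_{j_k})=0\quad\text{unless}\quad j_1+\dots+j_k=n .
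\end{equation}
If $q$ is a trigonometric polynomial with only positive frequencies, then so
are all $f_k$ and $\psi_k$, $k\ge1$. For $n>0$ the frequencies $\ge n$ of
$\psi_{k-1}$ do not affect the frequencies $\le n$ of $f_k$. In this case
\begin{equation}\label{onesided}
\sigma_{-n,k}=0,\qquad
\sigma_{n,k}=\sum_{0<l_1<\dots<l_{k-1}<n}
\frac{q_{l_1}q_{l_2-l_1}\cdots q_{n-l_{k-1}}}
{\prod_{i=1}^{k-1}4\pi^2l_i(n-l_i)} .
\end{equation}

\begin{lemma}\label{L2}
{\rm(a)} For $q^1,\dots,q^k\in W^s$,
\begin{equation}\label{multi}
|\sigma_{n,k}(q^1,\dots,q^k)|\le C^k|n|^{1-k-s}\,\|q^1\|_W\cdots\|q^k\|_W ,
\end{equation}
where $C$ depends only on $s$. For $q\in W^s$ and $m\ge1$,
\begin{equation}\label{tail}
\sigma_n-\sigma_n^{(m)}=o(|n|^{-s-m}).
\end{equation}

{\rm(b)} Let $\Omega\ge1$ be an even function on $\mathbb Z$ with
$\Omega(j+l)\le\Omega(j)\Omega(l)$. If $\sup_j\Omega(j)|q_j|<\infty$, then
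\[
\sigma_n-\sigma_n^{(m)}=O\Bigl(\frac{\ln^m|n|}{|n|^m\,\Omega(n)}\Bigr).
\]
\end{lemma}

\begin{proof}
(a) For $s=0$, estimate \eqref{multi} follows from \eqref{est}, since
polarization increases the norm by a factor of at most $k^k/k!\le e^k$. For
trigonometric polynomials, \eqref{rule} gives
\[
2\pi in\,\sigma_{n,k}(q^1,\dots,q^k)=
\sum_{l=1}^k\sigma_{n,k}(q^1,\dots,(q^l)',\dots,q^k).
\]
Applying this identity $s$ times, we obtain $k^s$ terms, each of which is
covered by the case $s=0$. Trigonometric polynomials are dense in $W^s$, so
\eqref{multi} follows.

By \eqref{multi}, the terms with $k\ge m+2$ have the sum $O(|n|^{-s-m-1})$. The
polynomials $|n|^{s+m}\sigma_{n,m+1}$ are equicontinuous on bounded subsets of
$W^s$. By \eqref{rule}, they vanish at any given trigonometric polynomial for
large $|n|$. Hence they tend to zero at every $q\in W^s$, which is \eqref{tail}.

(b) Use the norm $\sum_j\Omega(j)|[\psi]_j|$ for the functions $\psi_k$, and the
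norm $\sup_j\Omega(j)|[f]_j|$ for $q$ and $f_k$. Let $M$ be the norm of $q$.
The operator $G_n$ acts from the second norm to the first with the bound
$\Lambda=\sum_{j\ne0,n}|j(n-j)|^{-1}=O(|n|^{-1}\ln|n|)$. As in \eqref{major},
the norm of $f_k$ is at most $M\sum_{i+l=k-1}a_ia_l$, where $a_k$ now denotes the
weighted norm of $\psi_k$, and
\[
a_k\le\Lambda M\sum_{i+l=k-1}a_ia_l+\frac12\sum_{j=1}^{k-1}a_ja_{k-j}.
\]
The same majorant gives $\Omega(n)|\sigma_{n,k}|\le(CM)^k\Lambda^{k-1}$. It
remains to sum over $k>m$.
\end{proof}

\begin{lemma}\label{L3}
{\rm(a)} If $p\in W^s$ and $\|p\|_W$ is sufficiently small, then there is
$q\in W^s$ such that, for all $n\ne0$,
\[
\sigma_n(q)=p_n,\qquad |q_n-p_n|\le C\|p\|_W^2\,|n|^{-s-1}.
\]

{\rm(b)} There is an absolute constant $r>0$ with the following property. If
$n\ge1$ and $\|q\|_1,|a|,|b|<rn$, then the equations
\[
\sigma_n(q+\xi e_n+\eta e_{-n})=a,\qquad\sigma_{-n}(q+\xi e_n+\eta e_{-n})=b
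\]
have a unique solution with $|\xi|+|\eta|\le9rn$. It is holomorphic in $q$, and
\[
|\xi|+|\eta|\le2\bigl(|\sigma_n(q)-a|+|\sigma_{-n}(q)-b|\bigr).
\]
\end{lemma}

\begin{proof}
(a) On a small ball $\|q\|_W\le\delta$, the function $\sigma_n(q)-q_n$ vanishes
at $0$ and, by \eqref{multi}, has Lipschitz constant at most
$C\delta|n|^{-s-1}$. By Parseval's identity, the functions $g$ with $[g]_0=0$ and
$|[g]_n|\le|n|^{-s-1}$ form a bounded set in $W^s$. Hence
$q\mapsto p-\sum_{n\ne0}(\sigma_n(q)-q_n)e_n$ is a contraction of the ball of
radius $\delta=2\|p\|_W$. Its fixed point is the required potential.

(b) By \eqref{multi} with $s=0$, we can choose $r$ so that the functions
$\sigma_{\pm n}(q)-q_{\pm n}$ have Lipschitz constant $1/4$ on the ball
$\|q\|_1<10rn$. Consider the map
$(\xi,\eta)\mapsto(\xi+a-\sigma_n,\ \eta+b-\sigma_{-n})$, with
$\sigma_{\pm n}$ evaluated at $q+\xi e_n+\eta e_{-n}$. It contracts the norm
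$|\xi|+|\eta|$ by the factor $1/2$ and moves the origin by at most $9rn/2$.
All assertions follow from the contraction principle, the fixed point being a
uniform limit of holomorphic iterates.
\end{proof}

We denote by $\Pi_nq$ the potential $q+\xi e_n+\eta e_{-n}$ obtained in (b) for
$a=b=0$. The next two lemmas show that the set $\sigma_n=\sigma_{-n}=0$ is far
from being algebraic. The first of them uses the classical expression of the
solutions through their product (the Ermakov--Pinney formula, see \cite{Pi}).

\begin{lemma}\label{L4}
Let $U\subset C^\infty$ be open and nonempty, and let $n$ be sufficiently
large. Then for every nonzero continuous polynomial $F$ on $L_1$ there is
$q^*\in U$ with $\sigma_{\pm n}(q^*)=0$ and $F(q^*)\ne0$.
\end{lemma}

\begin{proof}
\textsl{Step 1.} For a smooth periodic complex function $v$ with
$I(v):=\int_0^1e^{-2v}dx\ne0$, put
\[
Y_\pm=\exp\Bigl(v\mp\frac{\pi in}{I(v)}\int_0^xe^{-2v}dt\Bigr).
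\]
Then $Y_\pm(x+1)=(-1)^nY_\pm(x)$ and
\[
\frac{Y_\pm''}{Y_\pm}=v''+(v')^2-\frac{\pi^2n^2e^{-4v}}{I(v)^2}.
\]
Let $\Phi(v)$ be the right-hand side minus its mean value. For the potential
$\Phi(v)$, the functions $Y_\pm$ are eigenfunctions with a common eigenvalue.

Take a trigonometric polynomial $q^0\in U$. By \eqref{tail} with $m=1$ and all
$s$, the numbers $\sigma_{\pm n}(q^0)$ decay faster than any power of $n$. Hence
$q^1=\Pi_nq^0$ lies in $U$ for large $n$. For this potential $y_{\pm n}$ are
eigenfunctions, and $|y_{\pm n}e^{\pm\pi inx}-1|<1/4$ by \eqref{est}. In
particular $\langle y_n,y_{-n}\rangle\ne0$, so that $\mu_n=\mu_{-n}$. Moreover,
$y_ny_{-n}=e^{2v^1}$ with a smooth periodic $v^1$. The Wronskian $w$ of the two
solutions is constant, and $(\ln(y_{-n}/y_n))'=we^{-2v^1}$. Integration over the
period gives $wI(v^1)=2\pi in$. It follows that $y_{\pm n}$ are constant
multiples of the functions $Y_\pm$ built from $v^1$, and $q^1=\Phi(v^1)$.

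\textsl{Step 2.} We claim that $\sigma_{\pm n}(\Phi(v))=0$ for all $v$ near
$v^1$. Let $y_n$ be the function of Lemma~\ref{L1} for the potential $\Phi(v)$,
and put
\[
Y=\langle y_n,Y_-\rangle Y_+-\langle y_n,Y_+\rangle Y_- .
\]
Then $LY=\lambda Y$ for some $\lambda$, and $\langle y_n,Y\rangle=0$. By
\eqref{quasi},
\[
\sigma_n\langle e^{\pi inx},Y\rangle=(\lambda-\mu_n)\langle y_n,Y\rangle=0 .
\]
At $v=v^1$ the function $Y$ is a nonzero multiple of $y_n$, so
$\langle e^{\pi inx},Y\rangle\ne0$. By continuity this persists for $v$ near
$v^1$. Hence $\sigma_n=0$, and in the same way $\sigma_{-n}=0$.

\textsl{Step 3.} It remains to show that $F(\Phi(v))$ cannot vanish for all $v$
near $v^1$. Suppose that it does. On each complex line through $v^1$ this
function is meromorphic, so it vanishes wherever $I(v)\ne0$. In particular,
$F(\Phi(tv))=0$ for real $v$ and $t>0$. Since $v$ is Lipschitz,
\[
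\frac{\|e^{-4tv}\|_1}{I(tv)^2}\le\frac{e^{-2t\min v}}{I(tv)}=O(t),
\qquad t\to+\infty .
\]
Thus $t^{-2}\Phi(tv)\to(v')^2-[(v')^2]_0$ in $L_1$. The homogeneous part
$F^{\rm top}$ of $F$ of highest degree must vanish at all these limits.

Let $g$ be real and continuous with zero mean, and let $c>\|g\|_\infty$. Changing
the sign of $\sqrt{g+c}$ on a suitable interval $[x_0,1]$, we get a function with
zero mean. It is a limit in $L_2$ of derivatives of real smooth periodic
functions. Hence $F^{\rm top}(g)=0$. By density, $F^{\rm top}$ vanishes at all
real potentials and therefore identically. This contradicts $F\ne0$.
\end{proof}

\begin{lemma}\label{L5}
Let $F_n$, $n\ge1$, be polynomials on $W^s$ of degree at most $m$, uniformly
bounded on the unit ball, and let the linear part of $F_n(q)$ be $q_n$. For
every nonempty open $U\subset W^s$ there is $c>0$ such that, for all large $n$,
the set $U$ contains a potential $q^*$ with $\sigma_{\pm n}(q^*)=0$ and
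$|F_n(q^*)|\ge cn^{-s-m}$.
\end{lemma}

\begin{proof}
Take a trigonometric polynomial $q^0\in U$ and put
\[
q(u,t,h)=\Pi_n\bigl(uq^0+te_1+hn^{-s}e_{n-m}\bigr),\qquad
H_n(u,t,h)=F_n(q(u,t,h)).
\]
For $(u,t,h)$ in a bounded set, the argument of $\Pi_n$ is bounded in $W^s$, and
its Fourier coefficients with indices $\pm n$ vanish for large $n$. By
\eqref{multi} and Lemma~\ref{L3}(b), $\Pi_n$ changes it by $O(1/n)$ in $W^s$.
Hence there is a fixed polydisk $V$ of radius less than $1$, centered at
$(1,0,0)$, such that $q(V)\subset U$ for large $n$.

The function $H_n$ is holomorphic in a polydisk of radius $c_1n$ centered at the
origin. There $\|q(u,t,h)\|_W=O(n^{s+1})$, and so $H_n=O(n^{m(s+1)})$. By
Cauchy's inequalities, the Taylor polynomial of $H_n$ at the origin of degree
$D=m(s+1)+s+m$ approximates $H_n$ on $V$ with the error $O(n^{-s-m-1})$.

Let $u=0$ and $n>2m$. By \eqref{onesided},
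\[
q(0,t,h)=te_1+hn^{-s}e_{n-m}+\xi e_n,\qquad
\xi=-\kappa n^{-s}t^mh-\kappa't^n ,
\]
where $\kappa,\kappa'$ depend only on $m$ and $n$. All terms of the sum in
\eqref{onesided} that defines $\kappa$ are positive. The term with $l_i=i$ gives
$\kappa\ge c_2n^{-m}$. On the span of $e_1,e_{n-m},e_n$, the function $F_n$ is a
polynomial in $t,h,\xi$ of degree at most $m$ with linear part $\xi$. After
substitution for $\xi$, only this linear part can produce the monomial $t^mh$,
which has degree $m+1$. So the coefficient of $t^mh$ in $H_n$ equals
$-\kappa n^{-s}$.

All norms on the space of polynomials of degree at most $D$ in three variables
are equivalent. Hence $\sup_V|H_n|\ge c_3n^{-s-m}-O(n^{-s-m-1})$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{L6}
Let $X$ be $W^s$ or $C^\infty$, let $F_n$, $n\ne0$, be continuous functions on
$X$, and let $\theta_n\ge0$. Assume that every nonempty open subset of $X$
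contains, for all large $n\in\mathbb N_\alpha$, a potential $q^*$ with
$\sigma_{\pm n}(q^*)=0$ and $|F_n(q^*)|>\theta_n$. Then there are $q\in X$ and an
infinite set $\Delta\subset\mathbb N_\alpha$ such that $|F_n(q)|>\theta_n$ on
$\Delta$ and exactly one of the relations
\[
\sigma_n(q)\asymp\sigma_{-n}(q),\qquad F_n(q)\asymp F_{-n}(q),\qquad n\in\Delta,
\]
holds.
\end{lemma}

\begin{proof}
The function $\omega_n=\max\{|F_n/F_{-n}|,|F_{-n}/F_n|\}$, with values in
$[1,\infty]$, is continuous where $F_n\ne0$. Fix a complete metric in $X$ and a
nonempty open set $U_0$ which is bounded in $L_1$. We construct indices
$n_1<n_2<\cdots$ and nonempty open sets $U_i$ of diameter less than $1/i$, with
$\overline U_i\subset U_{i-1}$ and $|F_{n_i}|>\theta_{n_i}$ on $U_i$. Some steps
will be called \emph{marked}.

At step $i$ choose a large $n=n_i$ and $q^*\in U_{i-1}$ as in the hypothesis.
Let $\ell$ be the number of marked steps made so far. By Lemma~\ref{L3}(b),
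arbitrarily close to $q^*$ there are potentials with
$\sigma_n=\sigma_{-n}\ne0$, and also potentials with $\sigma_n=0\ne\sigma_{-n}$.
If $\omega_n(q^*)>\ell+1$, we mark the step and choose $U_i$ so that on it
\[
\omega_n>\ell+1,\qquad 1/2<|\sigma_n/\sigma_{-n}|<2 .
\]
Otherwise we choose $U_i$ so that on it
\[
\omega_n<\ell+2,\qquad |\sigma_n|<|\sigma_{-n}|/i .
\]
Let $q$ be the common point of the sets $U_i$. If infinitely many steps are
marked, let $\Delta$ consist of their indices $n_i$. Then only the first
relation holds. Otherwise let $\Delta$ consist of the indices of the unmarked
steps. Then only the second relation holds.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T2}
Let $q\in W_2^{-1}$; in particular, $q$ may be any summable function. The
operator $L_\alpha$ has the basis property on an infinite set
$\Delta\subset\mathbb N_\alpha$ if and only if
\begin{equation}\label{crit}
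\sigma_n\asymp\sigma_{-n},\qquad n\in\Delta .
\end{equation}
For large $n$, the space $E_n$ contains a Jordan chain if and only if exactly
one of the numbers $\sigma_{\pm n}$ is zero, and $\lambda_n^+$ has geometric
multiplicity $2$ if and only if both are zero.

If infinitely many associated functions, arbitrarily normalized, are admitted
as in \cite{DM2}, then a Riesz basis of root functions exists if and only if
$\sigma_n\asymp\sigma_{-n}$ on the set
$\{n\in\mathbb N_\alpha:\sigma_n\sigma_{-n}\ne0\}$.
\end{theorem}

\begin{proof}
We use \eqref{normal}. If $\sigma_n=\sigma_{-n}=0$, then $L$ is scalar on $E_n$.
If exactly one of these numbers is zero, then $L$ is a Jordan block on $E_n$. In
both cases $E_n$ has an orthonormal basis of root functions, and only in the
first case is it spanned by eigenfunctions. If $\sigma_n\sigma_{-n}\ne0$, the
eigenvalues and eigenfunctions are
\begin{equation}\label{eigen}
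\lambda_n^\pm=\tau_n\pm\sqrt{b_n^+}\sqrt{b_n^-},\qquad
\varphi_n^\pm=\sqrt{b_n^-}\,h_n^-\pm\sqrt{b_n^+}\,h_n^+ .
\end{equation}
Since $h_n^\pm$ are almost orthonormal, the sine of the angle between
$\varphi_n^+$ and $\varphi_n^-$ equals
\[
(1+o(1))\,\frac{2\sqrt{|\sigma_n\sigma_{-n}|}}{|\sigma_n|+|\sigma_{-n}|}.
\]
By \eqref{riesz}, a union of normalized bases of the spaces $E_n$ is a Riesz
basis in its closed span if and only if the angles within the pairs are bounded
away from zero. All assertions follow.
\end{proof}

Under a lower bound, finitely many terms of the series are enough.

\begin{theorem}\label{T3}
Let $m\ge1$, let $\Delta\subset\mathbb N_\alpha$ be infinite, and put
$M_n=\max\{|\sigma_n^{(m)}|,|\sigma_{-n}^{(m)}|\}$. Assume one of the following.
\begin{itemize}
\item[(a)] $q\in W^s$, and $M_n\ge\varepsilon n^{-s-m}$ for some $\varepsilon>0$
and all large $n\in\Delta$.
\item[(b)] $q$ and $\Omega$ are as in Lemma~{\rm\ref{L2}(b)}, and
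$M_n\,\Omega(n)(n/\ln n)^m\to\infty$ along $\Delta$.
\end{itemize}
Then $L_\alpha$ has the basis property on $\Delta$ if and only if
$\sigma_n^{(m)}\asymp\sigma_{-n}^{(m)}$, $n\in\Delta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L2}, $\sigma_{\pm n}-\sigma_{\pm n}^{(m)}=o(M_n)$ on $\Delta$.
Hence the stated relation is equivalent to \eqref{crit}.
\end{proof}

The constant $\varepsilon$ in (a) cannot be replaced by any sequence tending to
zero. Both the sufficiency and the necessity would fail.

\begin{theorem}\label{T4}
Let $s\ge0$, $m\ge1$, $\alpha\in\{0,1\}$ and $0<\varepsilon_n\to0$. There are two
potentials in $W^s$, each satisfying
$|\sigma_n^{(m)}|\ge\varepsilon_nn^{-s-m}$ for all large
$n\in\mathbb N_\alpha$, with the following properties.
\begin{itemize}
\item[(i)] For the first one, $L_\alpha$ has the basis property on
$\mathbb N_\alpha$, but the relation $\sigma_n^{(m)}\asymp\sigma_{-n}^{(m)}$,
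$n\in\mathbb N_\alpha$, fails.
\item[(ii)] For the second one, this relation holds and all large eigenvalues
are simple, but the basis property fails.
\end{itemize}
\end{theorem}

\begin{proof}
\textsl{Step 1.} Let $j$ be the odd one of the numbers $m,m+1$. Choose
$n_i\in\mathbb N_\alpha$ so that
\[
n_1>2(m+1),\qquad n_{i+1}>(m+1)n_i,\qquad
i!\,\bigl(n_i^{-1/2}+\varepsilon_{n_i}\bigr)\to0 .
\]
For a small $t>0$ and $\vartheta\in\{0,1\}$, put $T=e_1+e_2$, $\delta_i=t^2/i!$
and
\[
p=tT+\sum_i\delta_in_i^{-s}e_{n_i-j}+\sum_{n\ne0}\gamma_ne_n ,
\]
where
\[
\gamma_{n_i}=\vartheta\delta_in_i^{-s-m-1},\qquad
\gamma_{-n_i}=\vartheta\delta_in_i^{-s-m},
\]
and $\gamma_n=t^2|n|^{-s-m}$ for the other $n$. Then $\|p\|_W\le Ct$.
Lemma~\ref{L3}(a) gives $q\in W^s$ with $\sigma_n(q)=p_n$ for all $n\ne0$, and
\begin{equation}\label{struct}
q=tT+\sum_i\delta_in_i^{-s}e_{n_i-j}+g,\qquad|[g]_l|\le Ct^2|l|^{-s-1}.
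\end{equation}
Since $j$ is odd, $\sigma_{\pm n}(q)=\gamma_{\pm n}$ for large
$n\in\mathbb N_\alpha$. By Theorem~\ref{T2}, the basis property holds for
$\vartheta=0$. For $\vartheta=1$ it fails, and all large eigenvalues are simple.
For $n\in\mathbb N_\alpha$ outside the sequence $n_i$, estimate \eqref{tail} gives
\begin{equation}\label{ordinary}
\sigma_{\pm n}^{(m)}=(t^2+o(1))\,n^{-s-m}.
\end{equation}

\textsl{Step 2.} Let $n=n_i$ and $h=\delta_in^{-s}$. Write $q=A+he_{n-j}+R$,
where $A$ is the part of the Fourier series of $q$ with frequencies
$|l|<n/(m+1)$. By \eqref{struct} and Parseval's identity,
\[
\|A-tT\|_1\le Ct^2,\qquad
\|R\|_1\le n^{-s}\sum_{l>i}\delta_l+Cn^{-s-1/2}=o(h).
\]
By \eqref{rule}, $\sigma_{\pm n,m+1}(A)=0$. Estimate \eqref{multi} with $s=0$
therefore yields
\[
\sigma_{\pm n,m+1}(q)=(m+1)h\,\sigma_{\pm n,m+1}(A,\dots,A,e_{n-j})+o(hn^{-m}).
\]
For the lower sign, the form on the right vanishes by \eqref{rule}. For the
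upper sign,
\[
(m+1)\,\sigma_{n,m+1}(A,\dots,A,e_{n-j})=\kappa_nt^m+O(t^{m+1}n^{-m})
\]
uniformly in $t$ and $i$, where $\kappa_n$ is the coefficient of $h$ in
$\sigma_{n,m+1}(T+he_{n-j})$. The number $j$ is a sum of $m$ terms equal to $1$ or
$2$. Hence the positive sum \eqref{onesided} for $\kappa_n$ has a term with
$l_m=j$, and $\kappa_n\ge cn^{-m}$. Also $\kappa_n\le Cn^{-m}$ by \eqref{multi}.
Fixing $t$ small enough, we get $\sigma_{n,m+1}(q)\asymp hn^{-m}$.

The terms of degree greater than $m+1$ have the sum
$O(n^{-s-m-1})=o(hn^{-m})$. Subtracting the remainders from
$\sigma_{\pm n}=\gamma_{\pm n}$, we obtain for $n=n_i$
\[
\sigma_n^{(m)}\asymp\delta_in^{-s-m},\qquad
\sigma_{-n}^{(m)}=(\vartheta+o(1))\,\delta_in^{-s-m}.
\]
Together with \eqref{ordinary} and $\varepsilon_{n_i}=o(\delta_i)$, this proves
the lower bound, assertion (i) for $\vartheta=0$, and assertion (ii) for
$\vartheta=1$.
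\end{proof}

One may ask whether a different choice of polynomials could avoid the infinite
series in Theorem~\ref{T2}, or lower the bound in Theorem~\ref{T3}(a). Given
functions $F_n(q)$, $n\ne0$, consider the statement
\begin{equation}\label{claim}
L_\alpha\text{ has the basis property on }\Delta\quad\Longleftrightarrow\quad
F_n(q)\asymp F_{-n}(q),\ \ n\in\Delta .
\end{equation}

\begin{theorem}\label{T5}
Let $\alpha\in\{0,1\}$.
\begin{itemize}
\item[(a)] Let $F_n$ be arbitrary continuous polynomials on $L_1$, with no bound
on their degrees. Then \eqref{claim} is false for some $q\in C^\infty$ and some
infinite $\Delta\subset\mathbb N_\alpha$.
\item[(b)] Let $F_n$ be polynomials on $W^s$ of degree at most $m$, uniformly
bounded on the unit ball and with linear parts $q_n$. Let
$0<\varepsilon_n\to0$. Then \eqref{claim} is false for some $q\in W^s$ and some
infinite $\Delta\subset\mathbb N_\alpha$ on which
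$|F_n(q)|>\varepsilon_nn^{-s-m}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) If $F_n$ and $F_{-n}$ both vanish identically, replace them by $1$. If only
$F_n$ does, interchange them. This does not affect \eqref{claim}, so we may assume
that $F_n\ne0$ for all $n>0$. By Lemma~\ref{L4}, the hypothesis of Lemma~\ref{L6}
holds with $X=C^\infty$ and $\theta_n=0$. It remains to apply Lemma~\ref{L6} and
Theorem~\ref{T2}.

(b) Argue in the same way with $X=W^s$ and $\theta_n=\varepsilon_nn^{-s-m}$, using
Lemma~\ref{L5}.
\end{proof}

\begin{remark}
Theorem~\ref{T5} concerns criteria that hold for every $\Delta$, as do
Theorems~\ref{T2} and~\ref{T3}. We do not claim it for criteria required to hold
only for $\Delta=\mathbb N_\alpha$; for the sums $\sigma_n^{(m)}$ that case is
settled by Theorem~\ref{T4}. On the other hand, any prescribed lower bound
$\varepsilon_n>0$, however small, admits a polynomial criterion. Indeed, by
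\eqref{est}, $|\sigma_{\pm n}-\sigma_{\pm n}^{(m)}|\le n2^{-m}$ for all $m$ once
$n$ is large. So the proof of Theorem~\ref{T3} applies to all $q\in W_2^{-1}$ with
$M_n\ge\varepsilon_n$, if $m=m(n)$ is chosen with $n2^{-m(n)}=o(\varepsilon_n)$.
\end{remark}

We close with two corollaries. The first is the next case of Theorem~\ref{T3}
after the theorem of Shkalikov and Veliev, written out by means of \eqref{first}.

\begin{corollary}
Let $q\in W^s$ and
\[
\sigma_n^{(3)}=q_n-S_n+2Q_0Q_n+\frac1{16\pi^4}\sum_{j,l\ne0,n}
\frac{q_j\,q_{l-j}\,q_{n-l}}{j(n-j)\,l(n-l)} .
\]
If $|\sigma_n^{(3)}|+|\sigma_{-n}^{(3)}|\ge\varepsilon n^{-s-3}$ for large
$n\in\mathbb N_\alpha$, then a normal system of root functions of $L_\alpha$ is a
Riesz basis if and only if $\sigma_n^{(3)}\asymp\sigma_{-n}^{(3)}$,
$n\in\mathbb N_\alpha$.
\end{corollary}

The second gives a quantitative form of Theorem~\ref{T2}.

\begin{corollary}
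For every $q\in W_2^{-1}$,
\[
(\lambda_n^+-\lambda_n^-)^2=(4+o(1))\,\sigma_n\sigma_{-n}.
\]
If $\sigma_n\sigma_{-n}\ne0$, the Riesz projections corresponding to the simple
eigenvalues $\lambda_n^\pm$ have the norms
\[
(1+o(1))\,\frac{|\sigma_n|+|\sigma_{-n}|}{2\sqrt{|\sigma_n\sigma_{-n}|}}.
\]
\end{corollary}

\begin{proof}
The first formula follows from \eqref{normal}. By symmetry, the projection for a
simple eigenvalue with eigenfunction $\varphi$ is
$f\mapsto\langle f,\varphi\rangle\varphi/\langle\varphi,\varphi\rangle$. Its norm
is $\|\varphi\|^2/|\langle\varphi,\varphi\rangle|$. It remains to substitute
\eqref{eigen}.
\end{proof}

The corresponding formula for the gap in terms of $\beta_n^\pm$ was obtained in
\cite{DM3} under the assumption that these functions do not vanish and keep their
order of magnitude near $\pi^2n^2$. Near real potentials, a factorization of the
squared gap is also known from the construction of Birkhoff coordinates
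\cite{KP}, where the factors are defined through spectral data.

\end{document}
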